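\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{amsmath}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def\N{\mathbf N}
\def\Z{\mathbf Z}
\def\Aut{\operatorname{Aut}}
\def\End{\operatorname{End}}
\def\rank{\operatorname{rank}}
\def\diag{\operatorname{diag}}
\def\cl{\operatorname{cl}}
\def\Ch{\operatorname{Ch}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\f{\varphi}
\def\vk{\varkappa}
\def\inv{^{-1}}
\def\sle{\subseteq}
\def\cB{\mathscr B}
\def\cC{\mathscr C}
\def\cD{\mathscr D}
\def\GGamma#1{\Gamma_{\!A}(#1)}
\def\LLambda#1{\Lambda_{\!A}(#1)}

\numberwithin{equation}{section}

\title[Normal subgroups in infinite rank]
{The normal subgroups of the automorphism group of a free abelian group of infinite rank}
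\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20K30 (primary), 20H05, 20F28, 16S50 (secondary)}

\begin{document}

\begin{abstract}
We classify all normal subgroups of the automorphism group of a free
abelian group $A$ of arbitrary infinite rank. We first prove that if $M$
is a free module of infinite rank over any ring, then every normal
subgroup of $\Aut(M)$ satisfies a ladder relation whose level is a
uniquely determined ideal of $\End(M)$. We then describe the ideals of
$\End(A)$ by sequences of elementary divisors, and show that a scalar and a
determinant identify the normal subgroups of a given level with the
subgroups of an explicit abelian group. This sharpens Tolstykh's ladder
relation and removes its restriction on the cofinality of the rank.
\end{abstract}

\maketitle

\section*{Introduction}

The normal subgroups of $\SL_n(\Z)$, $n\ge3$, are arranged in levels
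indexed by the natural numbers. By a theorem of Brenner \cite{Brenner},
each of them lies between the normal closure of a transvection $t_{12}(m)$
and the group of matrices that are scalar modulo $m$. This is his
{\it ladder relation}. Mennicke \cite{Mennicke} and Bass, Lazard and Serre
\cite{BLS} identified the lower group with the principal congruence
subgroup of level $m$. Together these results determine all normal
subgroups of $\SL_n(\Z)$.

Now let $A$ be a free abelian group of infinite rank $\vk$. The
corresponding problem for $\Aut(A)$ was taken up by Tolstykh \cite{To}.
Write $\GGamma m$ for the group of automorphisms that are trivial modulo
$m$, and $\LLambda m$ for the group of those that are scalar modulo $m$ on
some direct summand of corank less than $\vk$. Tolstykh found the normal
generators and the maximal normal subgroups of $\Aut(A)$, and showed that
$\GGamma m$ is the normal closure of one transvection. For $\vk$ of
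uncountable cofinality he proved that every normal subgroup $N$ satisfies
$$
\GGamma m\le N\le\LLambda m
$$
for some $m\ge0$. He also showed that this is false when $\vk$ has
countable cofinality, and so in particular for countable rank. In that case
he obtained the relation for normal closures $N$ of finite sets, provided
that there is a greatest $m\ge2$ with $N\le\LLambda m$. Even when the
relation holds, it does not say which subgroups between its two ends are
normal.

In countable rank, Farouqi \cite{Farouqi} had earlier described the normal
subgroups that consist of finitary automorphisms and constructed many
generalized congruence subgroups, and Burns and Farouqi \cite{BurnsFa} had
studied maximal normal subgroups. Maxwell \cite{Maxwell} placed the normal
subgroups of infinite general linear groups over a commutative ring in
congruence layers attached to the ideals of that ring; see also
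\cite{Arrell}. For vector spaces, Rosenberg \cite{Rosenberg} related the
normal subgroups to the ideals of the endomorphism ring; his description
was completed in countable dimension over a field in \cite{HMZ}.

The purpose of this paper is to determine all normal subgroups of $\Aut(A)$,
for every infinite $\vk$. As in Rosenberg's work, our levels are ideals of
the endomorphism ring. Let $M$ be a free module of infinite rank over a
ring and let $I$ be a two-sided ideal of $\End(M)$. Denote by $\Gamma(I)$
and $\Lambda(I)$ the groups of automorphisms of $M$ whose images in
$\End(M)/I$ are trivial and central, respectively. Denote by $\Gamma^*(I)$
the normal closure of the block transvections $t_{12}(x)$, $x\in I$,
relative to a decomposition $M\cong M^3$.

In Section 1 we prove, with no assumption on the ring or on the infinite
rank, that a subgroup $N$ of $\Aut(M)$ is normal if and only if
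$$
\Gamma^*(I)\le N\le\Lambda(I)
$$
for some ideal $I$. This ideal is unique, and $\Lambda(I)/\Gamma^*(I)$ is
central in $\Aut(M)/\Gamma^*(I)$ (Theorem \ref{ladder}).

In Section 2 we find the ideals of $\End(A)$. A {\it chain} is a family
$d=(d_\lambda)$ of natural numbers, indexed by all finite and infinite
cardinals $\lambda<\vk$, such that $d_\lambda$ divides $d_\mu$ whenever
$\lambda\le\mu$. The {\it double} of $d$ is obtained by replacing
$d_0,d_1,d_2,\ldots$ with $d_0,d_0,d_1,d_1,\ldots$ and keeping the terms of
infinite index. A nonempty set of chains is {\it admissible} if it is closed
under doubling, under termwise greatest common divisors, and under passing
to chains that are termwise multiples. We attach to each endomorphism a
chain of elementary divisors, and obtain a bijection $I\mapsto\Ch(I)$
between ideals and admissible sets (Theorem \ref{ideals}).

In Section 3 we compute the layers. For a chain $d$ put
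$$
S_d=\varprojlim_{\lambda<\vk}(\Z/d_\lambda\Z)^\times,\qquad
U_d=\Bigl\{t\in\varprojlim_{n<\omega}(\Z/d_n\Z)^\times:\ t_0=1\Bigr\},
$$
and let $S(I)$ and $U(I)$ be the direct limits of these groups over
$d\in\Ch(I)$. Our main result (Theorem \ref{main}) is that a scalar and a
determinant give an isomorphism
$$
\Lambda(I)/\Gamma^*(I)\cong S(I)\times U(I).
$$
Thus {\it the normal subgroups of $\Aut(A)$ correspond bijectively to the
pairs formed by an admissible set $\Ch(I)$ and an arbitrary subgroup of the
abelian group $S(I)\times U(I)$.} The inclusions between them are also
determined. Tolstykh's ladder relation is recovered in Corollary
\ref{integer}, together with a criterion for its validity in any rank.

In contrast with finite rank, $\Gamma^*(I)$ may be much smaller than
$\Gamma(I)$. For example, if $\vk=\aleph_0$ and $I$ is generated by
$\diag(1,p,p^2,\ldots)$ with $p$ prime, then $\Gamma(I)/\Gamma^*(I)$ is the
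group of $p$-adic units.

Several of our tools are adapted from other settings. The matrix
calculations of Section 1 follow the pattern of Bass \cite{Bass} and
Vaserstein \cite{Vas}. Section 2 is modelled on Calkin's description of the
ideals of operators on Hilbert space \cite{Calkin}. Our determinant is a
relative of the $p$-adic Fredholm determinant \cite{Serre}. Factorization
into block diagonal matrices goes back to Vermes \cite{Vermes}, and the use
of a Jordan block to write triangular matrices as commutators is familiar
from work such as \cite{DV}. Apart from standard algebra, the only result we
use without proof is the theorem of \cite{Mennicke,BLS}, which is stated in
the proof of Lemma \ref{finitary}.

\section{The ladder relation}

In this section $M$ is a free right module over a nonzero associative ring
with identity, with a basis $(e_\alpha:\alpha<\vk)$, where $\vk$ is an
infinite cardinal. We put $E=\End(M)$ and $\Gamma=\Aut(M)$, and $I$ denotes
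a two-sided ideal of $E$. Maps act on the left, and
$[g,h]=ghg\inv h\inv$. We have $M\cong M^{(\omega)}$, and hence, by
Eilenberg's trick, $P\oplus M\cong M$ for every direct summand $P$ of $M$.

Suppose that $P$ and $Q$ are isomorphic to direct summands of $M$. We say
that a homomorphism $P\to Q$ {\it belongs to $I$} if it factors as
$P\to M\to M\to Q$ with the middle map in $I$. A map between finite direct
sums belongs to $I$ exactly when all its components do.

A {\it frame of size $n$} is a system $v_1,\ldots,v_n,w_1,\ldots,w_n\in E$
with
$$
w_iv_j=\delta_{ij},\qquad \sum_i v_iw_i=1.
$$
It identifies $E$ with $\mathrm M_n(E)$ and $I$ with $\mathrm M_n(I)$, by
$x\mapsto(w_ixv_j)$. Its transvections are the automorphisms
$t_{ij}(x)=1+v_ixw_j$, where $i\ne j$ and $x\in E$. Given a second frame
$(v'_i,w'_i)$ of the same size, the automorphism $\sum v'_iw_i$ conjugates
each $t_{ij}(x)$ to $t'_{ij}(x)$. So the normal closure $\Gamma^*(I)$ of
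$t_{12}(I)$ is the same for all frames of size $3$, and it contains every
$t_{ij}(I)$. The identity
\begin{equation}\label{steinberg}
[t_{ij}(x),t_{jk}(y)]=t_{ik}(xy)\qquad(i,j,k\text{ distinct})
\end{equation}
gives $\Gamma^*(I)=[\Gamma^*(I),\Gamma]$. Also, if $M=P\oplus Q$ with
$P\cong Q\cong M$, then
\begin{equation}\label{block}
1+x\in\Gamma^*(I)\quad\text{for every $x:Q\to P$ belonging to $I$},
\end{equation}
as one sees by splitting $Q$ into two copies of $M$. Clearly
$\Gamma^*(I)\le\Gamma(I)\le\Lambda(I)$, and these subgroups are normal in
$\Gamma$.

Let $b=(b_\alpha:\alpha<\vk)$ be a family of distinct elements of a basis
$\cB$. We write $v_b$ for the map $e_\alpha\mapsto b_\alpha$, and $w_b$ for
the map that sends $b_\alpha$ to $e_\alpha$ and kills the rest of $\cB$.

\begin{Lem}\label{genpos}
Let $\cB,\cC$ be bases of $M$ and let $\cB_0\sle\cB$, $\cC_0\sle\cC$ have
cardinality $\vk$. There are families $b$ in $\cB_0$ and $c$ in $\cC_0$ such
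that some frame of size $3$ has $v_1=v_b$, $v_2=v_c$, and some frame of size
$3$ has $w_1=w_b$, $w_2=w_c$.
\end{Lem}

\begin{proof}
Choose $b_0,c_0,b_1,c_1,\ldots$ by transfinite recursion so that the
coordinate functional of each element, with respect to its own basis,
vanishes on all elements chosen earlier. This is possible because fewer than
$\vk$ vectors involve fewer than $\vk$ elements of either basis. Consider
$$
V=(v_b\ \ v_c):M^2\to M,\qquad W=\binom{w_b}{w_c}:M\to M^2.
$$
The matrix of $WV$ is upper unitriangular with respect to a well-ordering,
so $WV$ is invertible. Hence $M=VM^2\oplus\ker W$.

Now keep only $\vk$ of the indices $\alpha$, discard $\vk$ others, and
reindex. The map $WV$ is still invertible, and the cokernel of $V$ has gained
a direct summand $M^2$. Therefore $\ker W\cong M$. The pairs
$(V,(WV)\inv W)$ and $(V(WV)\inv,W)$, completed by an isomorphism
$M\to\ker W$, give the two frames.
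\end{proof}

\begin{Lem}\label{goodframe}
For every $g\in\Gamma$ there is a frame of size $3$ such that

{\rm (i)} $rgv_1=1$ and $rv_2=0$ for some $r\in E$;

{\rm (ii)} another frame of size $3$ has $w'_1=w_1g\inv$ and $w'_2=w_2$.
\end{Lem}

\begin{proof}
Split a basis $\cB$ into three parts $\cB_1,\cB_2,\cB_3$ of cardinality
$\vk$. Lemma \ref{genpos}, applied to $g\cB_1\sle g\cB$ and $\cB_2\sle\cB$,
gives families $gb$ and $c$. Take $v_1=v_b$ and $v_2=v_c$, and let $v_3$ be
an isomorphism onto the span of the remaining elements of $\cB$. Since
$v_{gb}=gv_1$ and $w_{gb}=w_1g\inv$, both assertions follow.
\end{proof}

\begin{Prop}\label{central}
The group $K(I)=\Gamma(I)/\Gamma^*(I)$ is central in $\Gamma/\Gamma^*(I)$.
Moreover, if $g\in\Gamma(I)$, then $g$ and $g\oplus1$ have the same image in
$K(I)$ under any identification of $M\oplus M$ with $M$.
\end{Prop}

\begin{proof}
Call $v\in E$ {\it moietous} if it is the member $v_1$ of a frame of size
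$2$. For such a $v$ and for $h\in\Gamma(I)$, consider the elements
$k\in\Gamma(I)$ that satisfy $kv=vh$ and act trivially on $M/vM$. They exist,
and by \eqref{block} they have a common image $\sigma_v(h)$ in $K(I)$. The
map $\sigma_v$ is a homomorphism.

We claim that $\sigma_v$ does not depend on $v$. In a frame of size $3$ we
have, for $h=1+a\in\Gamma(I)$,
$$
\diag(h,h\inv,1)=t_{12}(1)\,t_{21}(a)\,t_{12}(-h\inv)\,t_{21}(-ha).
$$
Modulo $\Gamma^*(I)$ the right-hand side equals $t_{12}(1-h\inv)$, which is
in $\Gamma^*(I)$. Hence $\sigma_{v_1}=\sigma_{v_2}$. Now let $v,v'$ be
moietous. Extend a basis of $vM$ to a basis $\cB$ of $M$ by adding two
disjoint sets of cardinality $\vk$, and call one of them $\cB_0$. Obtain
$\cC$ and $\cC_0$ from $v'$ in the same way, and apply Lemma \ref{genpos}.
Each of the pairs $(v,v_b)$, $(v_b,v_c)$, $(v_c,v')$ begins a frame of size
$3$, and the claim follows. Write $\sigma$ for $\sigma_v$.

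For $k\in\Gamma$, conjugation by $k$ takes $\sigma_v(h)$ to
$\sigma_{kv}(h)$, and $\sigma_v(khk\inv)=\sigma_{vk}(h)$. So the image of
$\sigma$ is central in $\Gamma/\Gamma^*(I)$, and $\sigma$ kills
$[\Gamma(I),\Gamma]$, which contains $\Gamma^*(I)$. It remains to show that
$\sigma(g)=g\Gamma^*(I)$ for all $g\in\Gamma(I)$.

Take the frame of Lemma \ref{goodframe}, and put $a_i=w_igv_1$ and
$r_i=rv_i$. Then $r_1a_1+r_3a_3=1$, and $a_1-1$, $a_2$, $a_3$ and
$y=1-a_1-a_2$ lie in $I$. The element
$$
\varepsilon=t_{12}(-1)\,t_{21}(a_1-1)\,t_{31}(-a_3)\,t_{12}(1)\cdot
t_{21}(yr_1)\,t_{23}(yr_3)
$$
is in $\Gamma^*(I)$. Its factors, read from the right, transform the first
column of $g$ as follows:
$$
(a_1,a_2,a_3)\mapsto(a_1,1-a_1,a_3)\mapsto(1,1-a_1,a_3)\mapsto(1,0,0).
$$
Thus $\varepsilon g$ fixes $v_1M$ pointwise. By \eqref{block}, $g$ is
congruent modulo $\Gamma^*(I)$ to an automorphism $g'=1\oplus h$ of
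$v_1M\oplus v'M$, where $v'$ is moietous and $h\in\Gamma(I)$. Therefore
$$
\sigma(g)=\sigma_v(g')=\sigma_{vv'}(h)=\sigma_{v'}(h)=g'\Gamma^*(I)=g\Gamma^*(I).
\qedhere
$$
\end{proof}

Let $P$ be isomorphic to a direct summand of $M$, and let $g$ be an
automorphism of $P$ such that $g-1$ belongs to $I$. Define the {\it class}
$\cl(g)\in K(I)$ to be the image of $g\oplus1$ under an identification of
$P\oplus M$ with $M$. By Proposition \ref{central} the identification is
immaterial, and $\cl(g)=g\Gamma^*(I)$ when $P=M$.

\begin{Lem}\label{class}
{\rm (i)} The class is invariant under isomorphisms of modules, and
$$
\cl(gh)=\cl(g)\cl(h),\qquad \cl(g\oplus h)=\cl(g)\cl(h).
$$

{\rm (ii)} If $(g-1)P$ lies in a direct summand $X$ of $P$, then
$\cl(g)=\cl(g|_X)$.

{\rm (iii)} Let $g^{(\omega)}=g\oplus g\oplus\cdots$. If $g^{(\omega)}-1$
belongs to $I$, then $\cl(g)=1$.
\end{Lem}

\begin{proof}
Part (i) is immediate from Eilenberg's trick and
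$g\oplus h=(g\oplus1)(1\oplus h)$. In (ii), write $P=X\oplus Y$ and
$g=(g|_X\oplus1)(1+x)$, where $x:Y\to X$ belongs to $I$. Adding a copy of $M$
to both $X$ and $Y$, we get $\cl(1+x)=1$ from \eqref{block}. Part (iii)
follows from $g^{(\omega)}\cong g\oplus g^{(\omega)}$.
\end{proof}

\begin{Cor}\label{commutator}
The group $\Gamma$ is perfect, and $[\Lambda(I),\Gamma]=\Gamma^*(I)$.
\end{Cor}

\begin{proof}
Lemma \ref{class}(iii) with $I=E$ gives
$\Gamma=\Gamma^*(E)=[\Gamma,\Gamma]$. For $g\in\Lambda(I)$, the map
$k\mapsto[g,k]\Gamma^*(I)$ takes values in the central subgroup $K(I)$. It is
therefore a homomorphism from $\Gamma$ to an abelian group, and so is trivial.
The reverse inclusion follows from $\Gamma^*(I)=[\Gamma^*(I),\Gamma]$.
\end{proof}

\begin{Lem}\label{extract}
Let $S$ be a ring and let $H\le\GL_3(S)$ be normalized by all $t_{ij}(x)$.
Assume that $H$ contains no $t_{ij}(x)$ with $x\ne0$. If $g\in H$ commutes
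with some $t_{ij}(1)$, or has a zero entry off the diagonal, then $g$ is
central in $\mathrm M_3(S)$.
\end{Lem}

\begin{proof}
Let $u_1,u_2,u_3$ be the standard columns. First let $h=1+cu_j^T\in H$, where
$c$ is a column with $c_j=0$. For distinct $i,j,k$ we have
$[t_{ki}(1),h]=t_{kj}(c_i)$, so $h=1$. Next let $h\in H$ satisfy
$u_j^Th=u_j^T$. For $i\ne j$ the element
$[h,t_{ij}(1)]=1+(hu_i-u_i)u_j^T$ has the form just considered, so
$hu_i=u_i$. Then $h$ itself has that form. We have shown that an element of
$H$ which shares a row with the identity matrix is trivial.

Suppose that $g$ commutes with $t_{ij}(1)$. Then $u_j^Tg=g_{ii}u_j^T$, so for
$k\ne j$ the $j$-th row of $[g,t_{kl}(x)]$ is $u_j^T$. Hence $g$ commutes with
all $t_{kl}(x)$ with $k\ne j$. In particular it commutes with $t_{ij'}(1)$,
where $j'$ is the third index. Repeating the argument with $j'$, we see that
$g$ commutes with all transvections. These generate the ring
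$\mathrm M_3(S)$.

Finally, if $g_{ki}=0$ with $k\ne i$, then the $k$-th row of $[g,t_{ij}(1)]$
is $u_k^T$. So $g$ commutes with $t_{ij}(1)$.
\end{proof}

\begin{Th}\label{ladder}
Let $M$ be a free module of infinite rank over an arbitrary ring. A subgroup
$N$ of $\Gamma=\Aut(M)$ is normal if and only if
$$
\Gamma^*(I)\le N\le\Lambda(I)
$$
for some ideal $I$ of $\End(M)$. In that case $I=\{x:t_{12}(x)\in N\}$ and
$[N,\Gamma]=\Gamma^*(I)$.
\end{Th}

\begin{proof}
If the inclusions hold, then $[N,\Gamma]=\Gamma^*(I)$ by Corollary
\ref{commutator}, so $N$ is normal. The formula for $I$ holds because
$t_{12}(x)\in\Lambda(I)$ only if $x\in I$.

Conversely, let $N$ be normal and put $I=\{x:t_{12}(x)\in N\}$. This set
depends neither on the frame of size $3$ nor on the pair of indices. By
\eqref{steinberg} it is an ideal, and $\Gamma^*(I)\le N$. If
$t_{12}(x)\in N\Gamma(I)$, then by Proposition \ref{central}
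$$
t_{13}(x)=[t_{12}(x),t_{23}(1)]\in N\Gamma^*(I)=N,
$$
so $x\in I$. Thus Lemma \ref{extract} applies to the image of $N$ in
$E/I\cong\mathrm M_3(E/I)$, for every frame of size $3$.

Let $g\in N$. Take the two frames of Lemma \ref{goodframe}(ii), and put
$h=[g,t_{32}(1)]\in N$, using the first of them. Since $w_1t_{32}(1)=w_1$, we
have
$$
w'_1h=w'_1\,t_{32}(-1)=w'_1-(w'_1v_3)w'_2.
$$
So $w'_1hv'_3=0$ and $w'_1hv'_1=1$. By the first equality and Lemma
\ref{extract}, applied in the second frame, $h$ is central modulo $I$. The
second equality then gives $h\equiv1$ modulo $I$. Hence $g$ commutes with
$t_{32}(1)$ modulo $I$, and Lemma \ref{extract}, applied in the first frame,
shows that $g\in\Lambda(I)$.
\end{proof}

We call $I$ the {\it level} of $N$.

\section{Ideals of the endomorphism ring}

From now on $M=A$ is a free abelian group with basis $(e_\alpha:\alpha<\vk)$.
The letters $\lambda,\mu$ denote cardinals, which may be finite. The set $\N$
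of natural numbers contains $0$, and every integer divides $0$.

Let $f:P\to Q$ be a homomorphism of free abelian groups and let $m\in\N$.
Denote by $\rho_f(m)$ the least number of generators of the image of $f$ in
$Q/mQ$. Since $P$ is free, $\rho_f(m)$ is also the least rank of a
homomorphism $h:P\to Q$ with $h\equiv f\pmod m$. In particular $\rho_f(0)$ is
the rank of $f$.

\begin{Lem}\label{rho}
{\rm (i)} We have $\rho_{f+g}\le\rho_f+\rho_g$ and $\rho_{xfy}\le\rho_f$. If
$m\mid m'$, then $\rho_f(m)\le\rho_f(m')$.

{\rm (ii)} If $m\ge2$, then $\rho_f(m)$ is the maximum of $\rho_f(q)$ over the
prime powers $q$ dividing $m$. If $q$ is a prime power or zero, then
$\rho_f(q)$ is additive over direct sums of maps.

{\rm (iii)} If $\rho_f(m)\le\lambda$ for infinitely many $m$, then
$\rho_f(0)\le\lambda$.
\end{Lem}

\begin{proof}
Part (i) is clear. Part (ii) follows from the primary decomposition and the
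fact that a $p$-group $G$ of bounded exponent needs exactly $\dim G/pG$
generators. In (iii), if $\lambda$ is finite, then each minor of $f$ of order
$\lambda+1$ has infinitely many divisors and so vanishes. If $\lambda$ is
infinite, then there is a subgroup $X$, spanned by at most $\lambda$ basis
elements of $Q$, with $fP\sle X+mQ$ for infinitely many $m$. Hence
$fP\sle X$.
\end{proof}

\begin{Lem}\label{split}
Let $h:T\to Q$ be a homomorphism of free abelian groups and let $Y\sle T$.
Then $T=P\oplus T'$, where $Y\sle P$, $hT'=0$ and $\rank P\le|Y|+\rank h$.
\end{Lem}

\begin{proof}
Write $T=P_1\oplus T_1$ with $Y\sle P_1$ and $\rank P_1\le|Y|$. As $hT_1$ is
free, $T'=T_1\cap\ker h$ has a complement in $T_1$ isomorphic to $hT_1$.
\end{proof}

Let $f\in E$ and $\lambda<\vk$. By Lemma \ref{rho}, the set
$\{m:\rho_f(m)\le\lambda\}$ is closed under divisors and least common
multiples, and it contains $0$ if it is infinite. It is therefore the set of
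divisors of a unique $d_\lambda(f)\in\N$. These numbers form a chain $d(f)$,
the {\it chain of elementary divisors} of $f$.

For any chain $d$, let $\rho_d(m)$ be the least $\lambda$ with
$m\mid d_\lambda$, or $\vk$ if there is none. Thus $\rho_f=\rho_{d(f)}$.
Define $D_d\in E$ by $D_de_\alpha=d_{|\alpha|}e_\alpha$. Lemma \ref{rho}(ii)
gives $\rho_{D_d}=\rho_d$, that is, $d(D_d)=d$.

We say that a homomorphism $f$ is {\it dominated} by $d$ if, for some integer
$C\ge1$,
\begin{equation}\label{dom}
\rho_f(d_\lambda)\le C\lambda\qquad\text{for all }\lambda<\vk.
\end{equation}
For maps between groups of rank at most $\vk$ this is equivalent to
$\rho_f\le C\rho_d$. The endomorphisms of $A$ dominated by $d$ form an ideal,
which we denote by $I_d$.

\begin{Prop}\label{principal}
The ideal generated by an element $f\in E$ is $I_{d(f)}$.
\end{Prop}

\begin{proof}
As $f\in I_{d(f)}$, it suffices to prove that

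(a) $D_{d(f)}$ lies in the ideal generated by $f$;

(b) for every chain $d$, the ideal generated by $D_d$ contains $I_d$.

\noindent Both parts use the following observation. Let $(a_i)$ be a basis of
$A$, let $f'\in E$, and let $(c_\alpha:\alpha<\vk)$ be integers. Suppose that
$f'a_i\in c_{\pi(i)}A$ whenever $f'a_i\ne0$, where the sizes of the fibres of
$\pi$ are bounded by an integer. Then $f'$ lies in the ideal generated by
$\diag(c_\alpha)$. Indeed, splitting the basis into finitely many parts, we
may assume that $\pi$ is injective, and then $f'$ factors through
$\diag(c_\alpha)$. Below we write $\alpha^\flat=\lfloor\alpha/2\rfloor$ for
finite ordinals $\alpha$, and $\alpha^\flat=\alpha$ for infinite ones.

(a) Put $d=d(f)$. For $\alpha<\vk$ we construct $a_\alpha\in A$,
$c_\alpha\in\N$ and a finitely supported functional $\f_\alpha:A\to\Z$. As we
go, we append the elements of the support of each $\f_\alpha$ to a list.

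At step $\alpha$, let $Y$ consist of the first $\alpha$ entries of the current
list if $\alpha$ is finite (all of them if there are fewer), and of all its
entries if $\alpha$ is infinite. Choose a direct summand $X$ of rank at most
$2|\alpha|$ that contains $Y$ and all $fa_\beta$, $\beta<\alpha$. If $\alpha$
is infinite, take $X$ to be spanned by basis elements. In both cases $A/X$ has
a basis whose coordinate functionals are finitely supported on $A$. Let
$c_\alpha$ be the greatest common divisor of the entries of the map
$A\to A/X$ induced by $f$. Then $fA\sle X+c_\alpha A$, whence
$$
c_\alpha\mid d_{2|\alpha|}.
$$
Some finite submatrix has the same greatest common divisor. Its Smith normal
form gives $a_\alpha$ and a finitely supported $\f_\alpha$ such that
$\f_\alpha X=0$ and $\f_\alpha fa_\alpha=c_\alpha$. All values of $\f_\alpha f$
are divisible by $c_\alpha$.

A basis element that enters the list at a finite step is killed by all
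$\f_\alpha$ from some finite step on. One that enters at an infinite step is
killed by all later $\f_\alpha$. Hence $x(a)=\sum\f_\alpha(a)e_\alpha$ defines
an endomorphism $x$. Let $ye_\alpha=a_\alpha$. The matrix
$(\f_\alpha fa_\beta)$ of $xfy$ is upper triangular, and its row $\alpha$ is
divisible by the diagonal entry $c_\alpha$. So $xfy=\diag(c_\alpha)\,u$, where
$u$ is column-finite and upper unitriangular; when $c_\alpha=0$ we take row
$\alpha$ of $u$ from the identity matrix. Since $u$ is invertible,
$\diag(c_\alpha)$ is in the ideal generated by $f$. Finally,
$c_{\alpha^\flat}\mid d_{|\alpha|}$, and the observation applies to $D_d$.

(b) Let $f$ satisfy \eqref{dom}. Put $d_\vk=0$, so that \eqref{dom} holds for
$\lambda=\vk$ as well. Let $\lambda_0=0$. As long as $d_{\lambda_j}\ne0$, let
$\lambda_{j+1}$ be the least cardinal $\lambda\le\vk$ such that
$\lambda>2\lambda_j$ and $d_\lambda\ne d_{\lambda_j}$. By minimality,
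\begin{equation}\label{half}
d_{|\alpha^\flat|}\mid d_{\lambda_j}\qquad(\lambda_j\le\alpha<\lambda_{j+1}).
\end{equation}

Write $A=H_0\oplus\ker f$. If the sequence $(\lambda_j)$ is infinite, then
$\rank H_0\le\sup\lambda_j$ by Lemma \ref{rho}(iii). In that case write a basis
of $H_0$ as a union of sets $Y_j$, $j\ge0$, with $|Y_j|\le\lambda_{j+1}$.
Otherwise let all $Y_j$ be empty. By \eqref{dom} and Lemma \ref{split} we can
successively write $H_j=P_j\oplus H_{j+1}$, where
$$
\rank P_j\le2C\lambda_{j+1},\qquad Y_j\sle P_0\oplus\cdots\oplus P_j,\qquad
fH_{j+1}\sle d_{\lambda_{j+1}}A.
$$
Then $H_0=\bigoplus P_j$. This is ensured by the $Y_j$ if the sequence is
infinite, and by the injectivity of $f$ on $H_0$ if it terminates. Since also
$fH_0\sle d_0A$, we have $fP_j\sle d_{\lambda_j}A$ for all $j$.

Map a basis of $P_j$ to the interval $\lambda_j\le\alpha<\lambda_{j+1}$ with
fibres of size at most $4C$, and compose with $\alpha\mapsto\alpha^\flat$.
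Taken over all $j$, this gives a map $\pi$ with fibres of size at most $8C$.
By \eqref{half} the observation applies to $f$, with $c_\alpha=d_{|\alpha|}$.
\end{proof}

\begin{Th}\label{ideals}
The map
$$
I\mapsto\Ch(I)=\{d(f):f\in I\}=\{d:D_d\in I\}
$$
is an inclusion-preserving bijection from the ideals of $\End(A)$ onto the
admissible sets of chains. Its inverse is
$\cD\mapsto\bigcup_{d\in\cD}I_d$.
\end{Th}

\begin{proof}
By Proposition \ref{principal}, $f$ and $D_{d(f)}$ generate the same ideal. So
the two descriptions of $\Ch(I)$ agree, and $I=\bigcup_{d\in\Ch(I)}I_d$.

A chain $d'$ is a termwise multiple of $d$ exactly when
$\rho_{d'}\le\rho_d$, and doubling $d$ replaces $\rho_d$ with $2\rho_d$. Thus
$\Ch(I)$ is closed under these two operations. It is closed under greatest
common divisors because $D_{\gcd(d,d')}=xD_d+x'D_{d'}$ for suitable diagonal
$x,x'$.

Conversely, let $\cD$ be admissible. The ideals $I_d$, $d\in\cD$, form a
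directed family, so their union $I$ is an ideal, and $\cD\sle\Ch(I)$. If
$\rho_f\le2^k\rho_d$ with $d\in\cD$, then $d(f)$ is a termwise multiple of the
$k$-fold double of $d$. Hence $\Ch(I)=\cD$.
\end{proof}

In particular, a homomorphism between free abelian groups of rank at most $\vk$
belongs to $I$ if and only if it is dominated by a member of $\Ch(I)$.

\section{Normal subgroups of a given level}

Fix an ideal $I$ of $E=\End(A)$, and recall the groups $S_d$ and $U_d$ from the
introduction. If $d'$ divides $d$ termwise, then reduction gives homomorphisms
$S_d\to S_{d'}$ and $U_d\to U_{d'}$. The set $\Ch(I)$ is directed by this
relation, and
$$
S(I)=\varinjlim_{d\in\Ch(I)}S_d,\qquad U(I)=\varinjlim_{d\in\Ch(I)}U_d.
$$
We use the same symbol for a residue class and for an integer representing it.
We write $\SL_n(\Z,m)$ for the kernel of the map
$\SL_n(\Z)\to\SL_n(\Z/m\Z)$, and use freely the fact that this map is
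surjective.

Our first step is to show that central elements of $E/I$ are limits of
scalars.

\begin{Lem}\label{centre}
Suppose that $x\in E$ is central modulo $I$. Then there are $d\in\Ch(I)$ and
$z\in\varprojlim_{\lambda<\vk}\Z/d_\lambda\Z$ such that
$\rho_{x-z_\lambda}(d_\lambda)\le\lambda$ for all $\lambda<\vk$.
\end{Lem}

\begin{proof}
Put $\tau(m)=\min_{k\in\Z}\rho_{x-k}(m)$. Let $q$ be a prime power or zero.

Suppose first that $\tau(q)$ is finite. Fix a frame of size $2$, the same for
all $q$, and put
$$
f=x-v_1xw_1-v_2xw_2=\sum_{i=1}^2(xv_i-v_ix)w_i\in I.
$$
For every integer $k$ we have $x-k-f\cong(x-k)\oplus(x-k)$. Choosing the best
$k$ and using Lemma \ref{rho}, we get $2\tau(q)\le\tau(q)+\rho_f(q)$. So
$\tau(q)\le\rho_f(q)$.

Suppose now that $\mu=\tau(q)$ is infinite. Let $Y$ be a set of fewer than
$\mu$ basis elements. The matrix of $x$, with the rows and columns in $Y$
deleted, is not scalar modulo $q$, for otherwise $\tau(q)\le2|Y|<\mu$. Hence
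there are distinct basis elements $e,e'\notin Y$ such that one of the pairs
$$
(a,\f)=(e,\ e'^*),\qquad (a,\f)=(e+e',\ e^*-e'^*)
$$
satisfies $\f(a)=0$ and $\f(xa)\not\equiv0\pmod q$. Here the star denotes a
coordinate functional. Choose such pairs $(a_\alpha,\f_\alpha)$, $\alpha<\mu$,
recursively, taking for $Y$ the union of the supports of $a_\beta$, $\f_\beta$
and $xa_\beta$ for $\beta<\alpha$. Let $y_q$ send $e_\alpha$ to $a_\alpha$ for
$\alpha<\mu$ and kill the other basis elements, and let
$w(a)=\sum\f_\alpha(a)e_\alpha$. Then $wy_q=0$, so $w(xy_q-y_qx)=wxy_q$. This
matrix is upper triangular, and $\mu$ of its diagonal entries are nonzero
modulo $q$. Its image modulo $q$ therefore cannot be generated by fewer than
$\mu$ elements, and
$$
\tau(q)\le\rho_{xy_q-y_qx}(q).
$$

The countably many elements $y_q$ lie in a finitely generated subring of $E$,
by a device of Sierpi\'nski \cite{Sier}. Namely, identify $A$ with
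$A^{(\omega)}$, and take as generators $\bigoplus_qy_q$, the two shifts, and
the inclusion of and projection onto the first summand. The ideal generated by
$f$ and the additive commutators of $x$ with these five generators contains
every $xy_q-y_qx$. Being a finitely generated ideal inside $I$, it lies in
$I_d$ for some $d\in\Ch(I)$, and we may assume that $\rho_f\le\rho_d$. Finite
factors do not affect infinite cardinals, so $\tau(q)\le\rho_d(q)$ in both
cases.

By the Chinese remainder theorem and Lemma \ref{rho}(ii), $\tau\le\rho_d$
everywhere. So there are integers $z_\lambda$ with
$\rho_{x-z_\lambda}(d_\lambda)\le\lambda$. For $\lambda\le\lambda'<\vk$ the
scalar $k=z_\lambda-z_{\lambda'}$ satisfies $\rho_k(d_\lambda)<\vk$, which
forces $d_\lambda\mid k$.
\end{proof}

For a chain $d$, let $\Lambda_d$ be the set of all $g\in\Gamma$ for which there
are $z\in\varprojlim\Z/d_\lambda\Z$ and an integer $C\ge1$ with
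\begin{equation}\label{scalar}
\rho_{g-z_\lambda}(d_\lambda)\le C\lambda\qquad\text{for all }\lambda<\vk.
\end{equation}
The element $z=z(g)$ is unique. It lies in $S_d$, since a prime $p$ dividing
both $z_\lambda$ and $d_\lambda$ would give $\rho_g(p)<\vk$. By Lemma
\ref{rho}(i), $\Lambda_d$ is a normal subgroup of $\Gamma$, the map
$g\mapsto z(g)$ is a homomorphism, and $gy-yg\in I_d$ for all $g\in\Lambda_d$
and $y\in E$. Together with Lemma \ref{centre} this gives
$$
\Lambda(I)=\bigcup_{d\in\Ch(I)}\Lambda_d.
$$

Let $h$ be an automorphism of $A/mA$ such that the image of $h-1$ is finitely
generated. Its {\it determinant} is the determinant of $h$ on $X/mX$, where $X$
is any direct summand of $A$ of finite rank such that $X/mX$ contains that
image. It does not depend on $X$, is multiplicative and invariant under
conjugation, and is compatible with reduction modulo divisors of $m$. For
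$g\in\Lambda_d$ put
$$
\delta(g)_n=\det\bigl(z(g)_n\inv g\bmod d_n\bigr)\qquad(n<\omega).
$$
Taking $\lambda=0$ in \eqref{scalar} shows that $\delta(g)_0=1$, so
$\delta(g)\in U_d$. The homomorphisms $(z,\delta):\Lambda_d\to S_d\times U_d$
are compatible as $d$ varies. They define a homomorphism
$$
\theta_I:\Lambda(I)\to S(I)\times U(I),
$$
which is invariant under conjugation by $\Gamma$. The kernel of its first
component is $\Gamma(I)$, because $I$ is the union of the $I_d$,
$d\in\Ch(I)$.

\begin{Lem}\label{onto}
The homomorphism $\theta_I$ is surjective.
\end{Lem}

\begin{proof}
Let $d$ be a chain and $z\in S_d$. Write each $\alpha<\vk$ as $\gamma+n$, where
$\gamma$ is zero or a limit ordinal and $n$ is finite. Choose an automorphism
$s_\alpha$ of $\langle e_\alpha,e_{\alpha+1}\rangle$ of determinant $1$ with
$$
s_\alpha\equiv\diag(z^{n+1},z^{-n-1})\pmod{d_{|\alpha+1|}}.
$$
Let $g'$ and $g''$ be the direct sums of the $s_\alpha$ with $n$ even and with
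$n$ odd, respectively, extended by the identity on the remaining basis
elements. Put $g=g'g''$. Then $ge_\alpha\equiv ze_\alpha\pmod{d_{|\alpha|}}$ for
all $\alpha$. Hence $g\in\Lambda_d$ and $z(g)=z$.

Now let $t\in U_d$. Repeat the construction for finite $\alpha=n$ only, with
$s_n\equiv\diag(t,t\inv)\pmod{d_{n+1}}$. Then
$ge_\alpha\equiv e_\alpha\pmod{d_{|\alpha|}}$ for all $\alpha$; for $\alpha=0$
this uses $t_0=1$. So $g\in\Lambda_d$ and $z(g)=1$. Modulo $d_n$, both $g'$ and
$g''$ preserve $\langle e_0,\ldots,e_n\rangle$, and this subgroup contains the
image of $g-1$. On it, $s_0,\ldots,s_{n-1}$ contribute determinant $1$ and
$s_n$ contributes $t_n$. Thus $\delta(g)=t$.
\end{proof}

To find the kernel of $\theta_I$ we need three lemmas on matrices of finite
size. Classes are taken in $K(I)$.

\begin{Lem}\label{finitary}
If $d\in\Ch(I)$ and $s\in\SL_n(\Z,d_0)$, then $\cl(s)=1$.
\end{Lem}

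\begin{proof}
The map $s-1$ is dominated by $d$, so $\cl(s)$ is defined. We may assume that
$d_0\ge1$ and $n\ge3$. The theorem of \cite{Mennicke,BLS} states that for
$n\ge3$ and $m\ge1$ the group $\SL_n(\Z,m)$ is the normal closure of
$t_{12}(m)$ in $\SL_n(\Z)$. It remains to note that $\cl(t_{12}(d_0))=1$ by
Lemma \ref{class}(ii).
\end{proof}

\begin{Lem}\label{four}
Let $m\mid m'$ be positive integers, let $s\in\SL_n(\Z,m)$, and let
$n'\ge2n+2$. Then $s\oplus1_{n'-n}=cr$, where $r\in\SL_{n'}(\Z,m')$ and $c$ is a
product of four commutators $[a,b]$ with $a\in\SL_{n'}(\Z,m)$ and
$b\in\SL_{n'}(\Z)$.
\end{Lem}

\begin{proof}
Put $R=\Z/m'\Z$. It suffices to write $s\oplus1_n$, over $R$, as a product of
four commutators $[a,b]$ with $a,b\in\GL_{2n}(R)$ and $a\equiv1\pmod m$.
Indeed, we can then replace $a$ and $b$ with $a\oplus(\det a)\inv\oplus1$ and
$b\oplus1\oplus(\det b)\inv$, pad them to size $n'$, and lift them to $\Z$. By
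the Chinese remainder theorem we may assume that $R$ is local.

Gaussian elimination gives $s=u'l\Delta u$, where $u',u$ are upper
unitriangular, $l$ is lower unitriangular, $\Delta$ is diagonal, and all four
are congruent to $1$ modulo $mR$. In detail, if $mR\ne R$, then the leading
principal minors of $s$ are units, and we take $u'=1$. If $mR=R$, then we first
make these minors units by adding lower rows to upper rows.

Since $\det\Delta=1$, we have $\Delta=[a,b]$, where $b$ is a cyclic permutation
matrix and
$a=\diag(\Delta_1,\Delta_1\Delta_2,\ldots,\Delta_1\cdots\Delta_n)$.

Next consider $u\oplus1_n$. After interleaving the bases of the two summands,
it becomes an upper unitriangular matrix $\tilde u$ with zero first
superdiagonal. Let $J=1+\nu$ be the upper unipotent Jordan block of size $2n$,
and put $\nu'=\tilde uJ-1$. Then $\nu'$ is strictly upper triangular, has ones
on the first superdiagonal, and is congruent to $\nu$ modulo $m$. Let $e$ be
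the last basis vector, and define $a$ by $a\nu^ie=\nu'^{\,i}e$ for
$0\le i<2n$. The matrix $a$ is unitriangular, $a\equiv1\pmod m$, and
$a\nu a\inv=\nu'$. Hence $\tilde u=[a,J]$. The same argument applies to $u'$
and, with the basis reversed, to $l$.
\end{proof}

\begin{Lem}\label{blocks}
Let $m_0\mid m_1\mid\cdots$ be positive integers and let $N_j=10^jN_0$, where
$N_0\ge1$. Suppose that $\bigoplus_jm_j1_{N_j}$ belongs to $I$. If
$s_j\in\SL_{N_j}(\Z,m_j)$ for all $j\ge0$, then $\cl(\bigoplus_js_j)=1$.
\end{Lem}

\begin{proof}
Put $r_0=1$. Given $r_j\in\SL_{N_j}(\Z,m_j)$, use Lemma \ref{four} to write
$$
s_jr_j\oplus1=c_jr_{j+1},\qquad r_{j+1}\in\SL_{N_{j+1}}(\Z,m_{j+1}),
$$
where $c_j$ is a product of four commutators $[a_{jk},b_{jk}]$ with
$a_{jk}\equiv1\pmod{m_j}$. The map $\bigoplus m_j1_{N_{j+1}}$ is a direct sum of
ten copies of $\bigoplus m_j1_{N_j}$, so it belongs to $I$. Hence the classes of
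the four automorphisms $\bigoplus_ja_{jk}$ are defined, and
$\cl(\bigoplus c_j)=1$ by Lemma \ref{class}(i). Therefore
$$
\cl\Bigl(\bigoplus_{j\ge0}s_j\Bigr)\cl\Bigl(\bigoplus_{j\ge0}r_j\Bigr)
=\cl\Bigl(\bigoplus_{j\ge0}r_{j+1}\Bigr).
$$
As $r_0=1$, the two classes involving the $r_j$ are equal and cancel.
\end{proof}

\begin{Prop}\label{kernel}
The kernel of $\theta_I$ is $\Gamma^*(I)$.
\end{Prop}

\begin{proof}
Since $\theta_I$ is invariant under conjugation, it kills
$[\Gamma^*(I),\Gamma]=\Gamma^*(I)$. Conversely, let $\theta_I(g)=1$. After
doubling a suitable chain several times, we obtain $d\in\Ch(I)$ with
$$
\rho_{g-1}(d_\lambda)\le\lambda\quad(\lambda<\vk),\qquad
\det(g\bmod d_n)=1\quad(n<\omega).
$$
In particular $g\equiv1\pmod{d_0}$. We must show that $\cl(g)=1$.

\smallskip
{\it Case 1: $d_n=m$ for all large finite $n$.} By Lemma \ref{split} there is a
decomposition $A=X\oplus Y$, with $X$ of finite rank, such that $g$ preserves
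$X$ and fixes $Y$ pointwise modulo $m$. Lift the action on $X/mX$ to
$s\in\SL(X)$. Then $s\equiv1\pmod{d_0}$, so $\cl(s)=1$ by Lemma
\ref{finitary}. The automorphism $h=(s\oplus1)\inv g$ is trivial modulo $m$, and
$h-1\in I_d$. Hence $\rho_{h^{(\omega)}-1}(d_\lambda)$ is zero for finite
$\lambda$, and at most $\aleph_0\cdot\lambda=\lambda$ for infinite $\lambda$. By
Lemma \ref{class}(iii), $\cl(h)=1$, and so $\cl(g)=1$.

\smallskip
{\it Case 2: the numbers $d_n$, $n<\omega$, are positive and unbounded.} By
Lemma \ref{rho}(iii), $(g-1)A$ lies in a direct summand $X$ of countably
infinite rank. By Lemma \ref{class}(ii) we may replace $g$ with $g|_X$; the
hypotheses on $\rho_{g-1}$ and on the determinants are preserved. Choose
$n_0\ge1$ with $d_{n_0}>2$, and put $n_j=10^jn_0$ and $m_j=d_{n_j}$. We shall
write $g$ as a product of two block diagonal automorphisms.

Starting from $F_{-1}=0$ and $T_{-1}=X$, we construct decompositions
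$X=F_j\oplus T_j$ with
$$
F_j=F_{j-1}\oplus P_j,\qquad T_{j-1}=P_j\oplus T_j,\qquad P_j\ne0,
$$
such that $\bigcup F_j=X$, $\rank F_j\le6n_j$, and
\begin{gather}
g^{\pm1}F_{j-1}\sle F_j,\qquad g^{\pm1}T_j\sle T_{j-1},\label{tri}\\
(g-1)X\sle F_j+m_jX,\qquad(g-1)T_j\sle m_jX.\label{decay}
\end{gather}
At step $j$, let $\ell=\rank F_{j-1}$, and let $\pi$ be the projection onto
$F_{j-1}$ along $T_{j-1}$. Choose $h\equiv g-1\pmod{m_j}$ of rank at most $n_j$.
Take bases of $gF_{j-1}$, $g\inv F_{j-1}$ and $hX$, together with the first
element of a fixed basis of $X$ that is not in $F_{j-1}$, and let $Y$ be the
image of this set under $1-\pi$. Apply Lemma \ref{split} to $Y$ and the map
$(\pi g,\pi g\inv,h):T_{j-1}\to X^3$. This gives $P_j$ and $T_j$, with
$$
\rank F_j\le\ell+(2\ell+n_j+1)+(2\ell+n_j)\le6n_j,
$$
since $5\ell\le3n_j$. It follows that $X=\bigoplus P_j$ and
$T_j=\bigoplus_{i>j}P_i$.

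For $j\ge1$ put $Q_j=P_j\oplus P_{j+1}=F_{j+1}\cap T_{j-1}$. By \eqref{tri},
$$
F_{j-1}\sle gF_j\sle F_{j+1},\qquad T_{j+1}\sle gT_j\sle T_{j-1}.
$$
So, with $V=gF_j\cap Q_j$ and $W=gT_j\cap Q_j$, we have
$$
gF_j=F_{j-1}\oplus V,\qquad gT_j=W\oplus T_{j+1},\qquad Q_j=V\oplus W.
$$
In particular $V\cong P_j$ and $W\cong P_{j+1}$. Let a bar denote reduction
modulo $m_{j-1}$. By \eqref{decay} for the index $j-1$, the map $\bar g$
preserves $\bar F_j$ and $\bar T_j$, and its determinant on $\bar F_j$ is
$\det\bar g=1$. Consequently $\bar V=\bar P_j$ and $\bar W=\bar P_{j+1}$.

Choose an isomorphism $a:P_j\to V$ such that the automorphism
$g\inv(1\oplus a)$ of $F_j$ has determinant $1$. Then $\bar a\in\SL(\bar P_j)$.
Composing $a$ with a lift of $\bar a\inv$ to $\SL(P_j)$, we may assume that
$\bar a=1$. Next choose an isomorphism $b:P_{j+1}\to W$ such that
$\det(a\oplus b)=1$ on $Q_j$. Then $\det\bar b=1$, and in the same way we may
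assume that $\bar b=1$. Thus
$$
s_j=a\oplus b\in\SL(Q_j),\qquad s_j\equiv1\pmod{m_{j-1}}.
$$

Put $s=1_{P_0}\oplus s_1\oplus s_3\oplus\cdots$ and $u=s\inv g$. For odd $j$ we
have $sF_j=gF_j$ and $sT_j=gT_j$. Hence $u$ preserves $F_j$ and $T_j$ for odd
$j$, and
$$
u=u_0\oplus u_2\oplus u_4\oplus\cdots\quad\text{on}\quad
X=F_1\oplus Q_2\oplus Q_4\oplus\cdots.
$$
For even $j\ge2$, both $g$ and $s$ are trivial on $T_{j-2}$ modulo $m_{j-2}$. So
$u_j\equiv1\pmod{m_{j-2}}$, and $\det u_j=1$ because $m_{j-2}>2$. Moreover,
$u\equiv g\pmod{m_0}$. This gives $u_0\equiv1\pmod{d_0}$ and, by
\eqref{decay}, $\det u_0\equiv1\pmod{m_0}$. Hence $\det u_0=1$, and
$\cl(u_0)=1$ by Lemma \ref{finitary}.

Finally, put $N_i=6000\,n_i$. The map $f=\bigoplus m_i1_{N_i}$ has countable
rank, and for finite $k$ we have
$$
\rho_f(d_k)\le\sum_{n_i<k}N_i\le7000\,k.
$$
So $f$ is dominated by $d$ and belongs to $I$. Also
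$\rank Q_j\le6n_{j+1}$, which is at most $N_{j-1}$, and at most $N_{j-2}$ when
$j\ge2$. After padding with identity matrices, Lemma \ref{blocks} therefore
applies to $s$, with $s_j$ in position $j-1$, and to $u_2\oplus u_4\oplus\cdots$,
with $u_j$ in position $j-2$. We conclude that $\cl(g)=\cl(s)\cl(u)=1$.
\end{proof}

\begin{Th}\label{main}
Let $A$ be a free abelian group of arbitrary infinite rank.

{\rm (i)} For every ideal $I$ of $\End(A)$, the map $\theta_I$ induces
isomorphisms
$$
\Lambda(I)/\Gamma^*(I)\cong S(I)\times U(I),\qquad
\Gamma(I)/\Gamma^*(I)\cong U(I).
$$

{\rm (ii)} The normal subgroups of $\Aut(A)$ are exactly the groups
$$
N(I,H)=\theta_I\inv(H),
$$
where $I$ is the ideal determined by an admissible set of chains and $H$ is a
subgroup of $S(I)\times U(I)$. Distinct pairs $(I,H)$ give distinct subgroups.

{\rm (iii)} We have $N(I,H)\le N(I',H')$ if and only if $\Ch(I)\sle\Ch(I')$ and
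the natural map $S(I)\times U(I)\to S(I')\times U(I')$ sends $H$ into $H'$.
\end{Th}

\begin{proof}
Part (i) follows from Lemma \ref{onto} and Proposition \ref{kernel}. Part (ii)
follows from (i) and Theorems \ref{ladder} and \ref{ideals}. For (iii), the
formula for the level in Theorem \ref{ladder} shows that an inclusion of normal
subgroups implies the inclusion of their levels. When $I\sle I'$, the
restriction of $\theta_{I'}$ to $\Lambda(I)$ is the composite of the surjection
$\theta_I$ with the natural map.
\end{proof}

We can now say exactly when the ladder relation holds with an integer level.
The last assertion below is the theorem of Tolstykh \cite{To} quoted in the
introduction.

\begin{Cor}\label{integer}
Let $N$ be a normal subgroup of $\Aut(A)$ of level $I$, and let $m\in\N$. Then
$\GGamma m\le N\le\LLambda m$ if and only if $\Ch(I)$ contains the constant chain
$m$ and every chain in $\Ch(I)$ has a term divisible by $m$. Such an $m$ always
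exists if $\vk$ has uncountable cofinality.
\end{Cor}

\begin{proof}
The set $\Ch(mE)$ consists of the termwise multiples of the constant chain $m$.
So $U(mE)$ is trivial and $\GGamma m=\Gamma(mE)=\Gamma^*(mE)$. Let $J_m$ be the
ideal $\{f:\rho_f(m)<\vk\}$. By Lemma \ref{split}, $g\in\LLambda m$ if and only
if $g-k\in J_m$ for some integer $k$. Hence $\LLambda m=\Lambda(J_m)$, by Lemma
\ref{centre}. By Theorem \ref{ladder} the relation is thus equivalent to
$mE\sle I\sle J_m$, which is the stated condition.

If $\vk$ has uncountable cofinality, then every chain has a final value, since
it takes only countably many values. The greatest common divisor $m$ of the
final values of the chains in $\Ch(I)$ is itself such a value, and it satisfies
the condition.
\end{proof}

\begin{Rem}\rm
For a principal ideal $I=I_d$ the iterated doubles of $d$ are cofinal in
$\Ch(I)$, so $S(I)=S_d$ and $U(I)=U_d$. Let $p$ be a prime, let $\Z_p$ be the
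ring of $p$-adic integers, and take $d_n=p^n$ for finite $n$.

If $\vk=\aleph_0$, then the normal subgroups of level $I_d$ correspond to the
subgroups of $\Z_p^\times\times\Z_p^\times$. By Corollary \ref{integer}, none of
them satisfies the ladder relation with an integer level.

If $\vk$ is uncountable, then necessarily $d_\lambda=0$ for infinite $\lambda$.
The normal subgroups of level $I_d$ correspond to the subgroups of
$\{\pm1\}\times\Z_p^\times$. All of them lie between $\GGamma0$ and $\LLambda0$,
so the integer level does not distinguish them. $\triangle$
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Arrell}
D.~G. Arrell, The normal subgroup structure of the infinite general linear
group, Proc. Edinburgh Math. Soc. 24 (1981).

\bibitem{Bass}
H. Bass, $K$-theory and stable algebra, Publ. Math. IH\'ES 22 (1964), 5--60.

\bibitem{BLS}
H. Bass, M. Lazard, J.-P. Serre, Sous-groupes d'indice fini dans
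$\SL(n,\Z)$, Bull. Amer. Math. Soc. 70 (1964), 385--392.

\bibitem{Brenner}
J.~L. Brenner, The linear homogeneous group, III, Ann. of Math. 71 (1960),
210--223.

\bibitem{BurnsFa}
R.~G. Burns, I.~H. Farouqi, Maximal normal subgroups of the integral linear
group of countable degree, Bull. Austral. Math. Soc. 15 (1976).

\bibitem{Calkin}
J.~W. Calkin, Two-sided ideals and congruences in the ring of bounded operators
in Hilbert space, Ann. of Math. 42 (1941), 839--873.

\bibitem{DV}
R.~K. Dennis, L.~N. Vaserstein, On a question of M.~Newman on the number of
commutators, J. Algebra 118 (1988), 150--161.

\bibitem{Farouqi}
I.~H. Farouqi, On an infinite integral linear group, Bull. Austral. Math. Soc.
9 (1973).

\bibitem{HMZ}
W. Ho{\l}ubowski, M. Maciaszczyk, S. \.Zurek, Normal subgroups in the group of
column-finite infinite matrices, J. Group Theory,
doi:10.1515/jgth-2021-0122; arXiv:1808.06873.

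\bibitem{Maxwell}
G. Maxwell, Infinite general linear groups over rings, Trans. Amer. Math. Soc.
151 (1970), 371--375.

\bibitem{Mennicke}
J.~L. Mennicke, Finite factor groups of the unimodular group, Ann. of Math. 81
(1965), 31--37.

\bibitem{Rosenberg}
A. Rosenberg, The structure of the infinite general linear group, Ann. of Math.
68 (1958), 278--294.

\bibitem{Serre}
J.-P. Serre, Endomorphismes compl\`etement continus des espaces de Banach
$p$-adiques, Publ. Math. IH\'ES 12 (1962), 69--85.

\bibitem{Sier}
W. Sierpi\'nski, Sur les suites infinies de fonctions d\'efinies dans les
ensembles quelconques, Fund. Math. 24 (1935), 209--212.

\bibitem{To}
V.~A. Tolstykh, Principal congruence subgroups in the infinite rank case,
arXiv:2505.12924.

\bibitem{Vas}
L.~N. Vaserstein, On the normal subgroups of $\GL_n$ over a ring, Lecture Notes
in Math. 854, Springer, 1981, 456--465.

\bibitem{Vermes}
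P. Vermes, Multiplicative groups of row- and column-finite infinite matrices,
Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 5 (1962).

\end{thebibliography}

\end{document}
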